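\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\var}{Var}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Central Limit Theorems for Berry's Model]{A Short Proof of the Central Limit Theorems for Local Functionals of Berry's Random Wave Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Central Limit Theorems for local functionals of Berry's random waves on large balls, for all Hermite orders and dimensions. The cubic cases in dimensions 2 and 3, recently settled by Grotto through asymptotic expansions and stationary phase, follow from rotation invariance, the Cauchy--Schwarz inequality and dominated convergence.
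\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $d\geq2$ and let $\sigma$ be the uniform probability measure on $S^{d-1}\subset\R^d$. Berry's random wave \cite{Berry} is the smooth centered Gaussian field $u$ on $\R^d$ determined by $E[u(x)u(y)]=j(x-y)$, where
\begin{equation}\label{eq:cov}
 j(x)=\int_{S^{d-1}}e^{ix\cdot\theta}d\sigma(\theta)
 =\Gamma(\nu+1)\Big(\frac2{|x|}\Big)^{\nu}J_\nu(|x|),\qquad \nu=\frac d2-1,
\end{equation}
and $J_\nu$ is the Bessel function of the first kind. It was proposed as a local description of eigenfunctions of chaotic billiards. We study the local functionals
\[
 F(R)=\int_{B_R}f(u(x))dx,\qquad B_R=\{|x|\leq R\},
\]
as $R\to\infty$, which after rescaling is the high frequency limit on a fixed ball. Surveys of the subject can be found in \cite{MN,MRZ}.

Let $H_q$ be the monic Hermite polynomials for the standard Gaussian measure $\gamma$. An expansion $f=\sum_{q\geq2}\frac{a_q}{q!}H_q$ gives the Wiener chaos decomposition
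\begin{equation}\label{eq:series}
 F(R)=\sum_{q\geq2}\frac{a_q}{q!}h(q,R),\qquad h(q,R)=\int_{B_R}H_q(u(x))dx.
\end{equation}
The series converges in $L^2$ if $f\in L^2(\gamma)$. For more singular observables, such as generalized functions, it serves as the definition of $F(R)$. Its terms are centered and orthogonal, with
\[
 \var h(q,R)=q!\,V_q(R),\qquad V_q(R)=\int_{B_R^2}j(x-y)^q\,dx\,dy.
\]

Write $u(x)=W(e_x)$ with $W$ an isonormal process. Then $h(q,R)$ is the multiple Wiener--It\^o integral of $\int_{B_R}e_x^{\otimes q}dx$. For $r+s=q$, the $r$-th contraction of this kernel with itself has squared norm
\begin{equation}\label{eq:N}
 N_{r,s}(R)=\int_{B_R^4}j(x-y)^r\,j(z-w)^r\,j(x-w)^s\,j(y-z)^s\,dx\,dy\,dz\,dw,
\end{equation}
and $N_{r,s}=N_{s,r}$. The Fourth Moment Theorem (\cite{NuP}, \cite[Theorems 5.2.6 and 5.2.7]{NP}) states that, for fixed $q\geq2$, the variable $h(q,R)/\sqrt{\var h(q,R)}$ tends to a standard Gaussian in total variation provided that
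\begin{equation}\label{eq:goal}
 N_{r,s}(R)=o\big(V_q(R)^2\big)\qquad\text{whenever }1\leq r\leq s,\ r+s=q.
\end{equation}
When $j\in L^q(\R^d)$, asymptotic normality goes back to Breuer and Major \cite{BM}. After the work of Nourdin, Peccati and Rossi \cite{NPR} and of Maini and Nourdin \cite{MN}, only $q=3$ in $d=2,3$ remained open. Grotto \cite{Grotto} settled these two cases and thereby obtained the following result, of which we give a new and complete proof.

\begin{theorem}\label{thm:clt}
Let $d\geq2$, and let $Z$ be a standard Gaussian variable.
\begin{enumerate}
\item[(i)] For every $q\geq2$, $h(q,R)/\sqrt{\var h(q,R)}\to Z$ as $R\to\infty$, both in total variation and in $1$-Wasserstein distance.
\item[(ii)] Suppose that the $a_q$ are not all zero and that the series \eqref{eq:series} has finite variance for some $R\geq1$. This holds if and only if
\begin{equation}\label{eq:summable}
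 \sum_{q\geq5}\frac{a_q^2\,C_{q,d}}{(q!)^2}<\infty,\qquad\text{where }C_{q,d}=q!\,|B_1|\int_{\R^d}j(x)^qdx,
\end{equation}
and the variance is then finite for all $R\geq 1$. As $R\to\infty$, $F(R)/\sqrt{\var F(R)}\to Z$ in $1$-Wasserstein distance.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1]{Grotto}, part (ii) is stated under either of two assumptions. One is \eqref{eq:summable}, with the immaterial terms $q=3,4$ included. The other is that $d=2$ and $a_4\neq0$, where finiteness of $\var F(R)$ is implicit in the normalization. Both are covered by the statement above.

The proof in \cite{Grotto} expresses $N_{1,2}(R)$ as the squared $L^2$ norm of a kernel $K_R$ on $S^{d-1}\times S^{d-1}$ and computes the leading term of that kernel. The two dimensions are treated separately, and $d=3$ requires uniform stationary phase estimates for singular amplitudes. We start from the same kernel but do not expand it. Our observation is that, by isotropy, $K_R/V_q(R)$ is a \emph{correlation function} on the sphere. It is therefore bounded by $1$, and it suffices to show that it tends to zero at each fixed pair of distinct points. This takes a few lines and works for all $q$ and $d$ (Section \ref{sec:outer}). It does not yield the exact asymptotics of $N_{1,2}(R)$ found in \cite{Grotto}, which Theorem \ref{thm:clt} does not need. The contractions with $r\geq2$ occur only for $q\geq4$, and are bounded in the classical way (Section \ref{sec:inner}). Earlier treatments of contractions in Fourier variables can be found in \cite{NZ,MN}.

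We need two facts on variances. Both are known in sharper form, the first from \cite{GMT} and the second from \cite{MRZ,Grotto}. Short proofs are included in Section \ref{sec:moments}, and Theorem \ref{thm:clt} is deduced in Section \ref{sec:series}.

\begin{lemma}\label{lem:lower}
For every $q\geq2$, $V_q(R)\gtrsim R^d$ as $R\to\infty$. If $d=2$, then also $V_4(R)\gtrsim R^2\log R$.
\end{lemma}

\begin{lemma}\label{lem:tail}
Let $m_q=\int_{\R^d}|j(x)|^qdx$, which is finite for $q\geq5$. There are $c>0$ and $q_0\geq5$, depending only on $d$, such that for all $q\geq q_0$ and $R\geq1$,
\[
 c\,m_q\leq\frac{V_q(R)}{|B_R|}\leq m_q,\qquad c\,m_q\leq\int_{\R^d}j(x)^qdx\leq m_q.
\]
\end{lemma}

Throughout, $\lesssim$ and $\gtrsim$ hide positive constants that depend only on $d$ and $q$. We let $S_k=\theta_1+\dots+\theta_k$ be the random walk with independent steps of law $\sigma$, started at $S_0=0$, and we set
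\[
 Q_R(\xi)=\int_{B_R}e^{i\xi\cdot x}dx=\Big(\frac{2\pi R}{|\xi|}\Big)^{d/2}J_{d/2}(R|\xi|)
\]
(see \cite[Lemma 2.1]{NZ}), a real radial function. As in \cite{GMT}, \eqref{eq:cov} and Fubini's theorem give
\begin{equation}\label{eq:walk}
 j(x)^k=E\big[e^{ix\cdot S_k}\big],\qquad V_q(R)=E\big[Q_R(S_q)^2\big].
\end{equation}
The standard formula $J_\mu(t)=\sqrt{2/(\pi t)}\cos(t-\frac{\mu\pi}2-\frac\pi4)+O(t^{-3/2})$ as $t\to\infty$ \cite[10.17.3]{NIST} implies
\begin{equation}\label{eq:decay}
 |j(x)|\lesssim(1+|x|)^{-\frac{d-1}2},\qquad |Q_R(\xi)|\lesssim R^{\frac{d-1}2}|\xi|^{-\frac{d+1}2}.
\end{equation}

\section{Outer Contractions}\label{sec:outer}

We begin with $r=1$. For $q=2$ and $q=3$ this is the only case of \eqref{eq:goal}, so the next statement contains the two cases settled in \cite{Grotto}.

\begin{theorem}\label{thm:outer}
For all $d,q\geq2$, $N_{1,q-1}(R)=o(V_q(R)^2)$ as $R\to\infty$.
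\end{theorem}

\begin{proof}
Write $S=S_{q-1}$ and $V=V_q(R)$. In \eqref{eq:N}, substitute
\[
 j(x-y)\,j(z-w)=\iint e^{i(a\cdot x-b\cdot w)}e^{-i(a\cdot y-b\cdot z)}d\sigma(a)d\sigma(b).
\]
The integrals in $(x,w)$ and in $(y,z)$ separate and are complex conjugates. Hence
\begin{equation}\label{eq:HS}
 N_{1,q-1}(R)=\iint|K_R(a,b)|^2d\sigma(a)d\sigma(b),
\end{equation}
where, by \eqref{eq:walk},
\[
 K_R(a,b)=\int_{B_R^2}e^{i(a\cdot x-b\cdot w)}j(x-w)^{q-1}dx\,dw=E\big[Q_R(a+S)\,Q_R(b+S)\big].
\]

Since $Q_R$ and the law of $S$ are rotation invariant, $K_R(a,a)$ does not depend on $a\in S^{d-1}$. Its average with respect to $\sigma$ is $E[Q_R(S_q)^2]=V$. Thus
\begin{equation}\label{eq:diag}
 E\big[Q_R(a+S)^2\big]=V\qquad\text{for every }a\in S^{d-1},
\end{equation}
and the Cauchy--Schwarz inequality gives $|K_R(a,b)|/V\leq1$ for all $a,b$.

Now fix $a\neq b$ and put $\delta=|a-b|/2$. Whatever the value of $S$, at least one of the vectors $a+S$, $b+S$ has length at least $\delta$. Applying \eqref{eq:decay} to that vector,
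\[
 |Q_R(a+S)\,Q_R(b+S)|\lesssim R^{\frac{d-1}2}\delta^{-\frac{d+1}2}\big(|Q_R(a+S)|+|Q_R(b+S)|\big).
\]
By \eqref{eq:diag}, the sum in parentheses has expectation at most $2\sqrt V$. Since $V\gtrsim R^d$ by Lemma \ref{lem:lower},
\[
 \frac{|K_R(a,b)|}{V}\lesssim\delta^{-\frac{d+1}2}\Big(\frac{R^{d-1}}{V}\Big)^{1/2}\lesssim\delta^{-\frac{d+1}2}R^{-1/2}\longrightarrow0.
\]
The diagonal $\{a=b\}$ is $\sigma\otimes\sigma$-null because $d\geq2$. Divide \eqref{eq:HS} by $V^2$ and apply dominated convergence.
\end{proof}

\section{Inner Contractions}\label{sec:inner}

For $r\geq2$ the decay of $j$ is enough. The estimate is of the kind used in the modern proof of the Breuer--Major theorem \cite[Chapter 7]{NP}; see also \cite{NPR,MN}.

\begin{theorem}\label{thm:inner}
For all $d\geq2$ and $2\leq r\leq s$, $N_{r,s}(R)=o(V_{r+s}(R)^2)$ as $R\to\infty$.
\end{theorem}

\begin{proof}
Let $L_k=\int_{B_{2R}}|j(x)|^kdx$, which decreases in $k$ because $|j|\leq1$. For $k\geq2$, \eqref{eq:decay} and polar coordinates give $L_k\lesssim\int_0^{2R}(1+t)^{1-k/2}dt$, so for $R\geq 2$
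\begin{equation}\label{eq:L}
 L_2\lesssim R,\qquad L_3\lesssim R^{1/2},\qquad L_4\lesssim\log R,\qquad L_5\lesssim1.
\end{equation}
As $r\geq2$, we have $|j(x-y)j(z-w)|^r\leq\frac12j(x-y)^4+\frac12j(z-w)^4$. By symmetry the two terms contribute equally to the resulting bound on \eqref{eq:N}. Integrating the first one in $z,w,y,x$, in this order,
\[
 N_{r,s}(R)\leq|B_R|\,L_4\,L_s^2.
\]
If $s\geq3$, this is $O(R^{d+1}\log R)=o(R^{2d})$. If $s=2$, then $r+s=4$ and the bound is $O(R^{d+2}\log R)$, which is $o(R^{2d})$ for $d\geq3$ and $o(R^4\log^2R)$ for $d=2$. In each case Lemma \ref{lem:lower} concludes the proof.
\end{proof}

\section{Bessel Moments}\label{sec:moments}

Both proofs in this section use the formula
\begin{equation}\label{eq:lens}
 V_q(R)=|B_R|\int_{\R^d}j(z)^q g_R(z)dz,\qquad g_R(z)=\frac{|B_R\cap(z+B_R)|}{|B_R|}\in[0,1].
\end{equation}
For $|z|\leq R$ the intersection contains $z/2+B_{R/2}$, so $g_R(z)\geq2^{-d}$.

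\begin{proof}[Proof of Lemma \ref{lem:lower}]
If $|\xi|\leq1/R$, then $Q_R(\xi)=\int_{B_R}\cos(\xi\cdot x)dx\geq|B_R|\cos1$. By \eqref{eq:walk},
\[
 V_q(R)\gtrsim R^{2d}\,P(|S_q|\leq1/R).
\]
We have $|S_2|^2=2+2\,\theta_1\cdot\theta_2$, and $\theta_1\cdot\theta_2$ has density proportional to $(1-t^2)^{(d-3)/2}$ on $(-1,1)$. So the isotropic vector $S_2$ has density proportional to $|p|^{-1}(4-|p|^2)^{(d-3)/2}$ on $B_2$, and this is bounded below on $B_{7/4}$. Conditioning on the other $q-2$ steps we get, for $R\geq4$,
\[
 P(|S_q|\leq1/R)\gtrsim R^{-d}\,P(|S_{q-2}|\leq3/2).
\]
The last probability is positive: the event occurs whenever the steps are close enough to $e,-e,e,\dots$ for a fixed unit vector $e$. Hence $V_q(R)\gtrsim R^d$.

If $d=2$, then $tJ_0(t)^4=\frac4{\pi^2t}\cos^4(t-\frac\pi4)+O(t^{-2})$, and \eqref{eq:lens} gives
\[
 V_4(R)\gtrsim R^2\int_0^RtJ_0(t)^4dt\gtrsim R^2\log R.\qedhere
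\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Finiteness of $m_q$ follows from \eqref{eq:L}, and the upper bounds are clear. Since $j(x)=\int\cos(x\cdot\theta)d\sigma(\theta)$, we have $j>0$ on $B_1$ and $|j(x)|<1$ for $x\neq0$. As $j$ is continuous and vanishes at infinity, $\kappa=\sup_{|x|>1}|j(x)|<1$. Choose $\tau\in(\kappa,1)$. The set $\{j>\tau\}$ is a neighborhood of $0$, so
\[
 \epsilon_q:=\frac1{m_q}\int_{|x|>1}|j(x)|^qdx\leq\frac{\kappa^{q-5}m_5}{\tau^q\,|\{j>\tau\}|}\longrightarrow0,\qquad q\to\infty.
\]
Splitting the integrals at $|z|=1$ and using \eqref{eq:lens}, for all $R\geq1$ we obtain
\[
 \frac{V_q(R)}{|B_R|}\geq\big(2^{-d}(1-\epsilon_q)-\epsilon_q\big)m_q,\qquad \int_{\R^d}j(z)^qdz\geq(1-2\epsilon_q)m_q.
\]
The claim follows with $c=2^{-d-1}$.
\end{proof}

\section{Chaos Series}\label{sec:series}

It remains to prove Theorem \ref{thm:clt}, which is now done by the usual truncation argument. We write $d_W$ for the $1$-Wasserstein distance. For variables with bounded second moments, convergence in law implies convergence in $d_W$, by uniform integrability.

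Theorems \ref{thm:outer} and \ref{thm:inner} establish \eqref{eq:goal}. Hence $X_q(R)=h(q,R)/\sqrt{\var h(q,R)}$ tends to $Z$ in total variation, and so also in $d_W$. This proves (i).

For (ii), note that $\var F(R)=\sum_qa_q^2V_q(R)/q!$. By Lemma \ref{lem:tail}, finiteness of this sum at any given $R\geq1$ is equivalent to
\begin{equation}\label{eq:sum}
 \sum_{q\geq5}\frac{a_q^2m_q}{q!}<\infty,
\end{equation}
and so is \eqref{eq:summable}. Assume these conditions. Fix $p$ with $a_p\neq0$ and $n\geq\max(p,q_0)$. Let $F_n(R)$ be the sum of the terms $q\leq n$ in \eqref{eq:series}, and let $Y(R)$ and $Y_n(R)$ be $F(R)$ and $F_n(R)$ divided by their standard deviations.

The Peccati--Tudor theorem (\cite{PT}, \cite[Theorem 6.2.3]{NP}) states that unit variance elements of finitely many distinct chaoses converge jointly to a standard Gaussian vector as soon as each of them converges in law to $Z$. By (i), it applies to $(X_2(R),\dots,X_n(R))$. Now $Y_n(R)$ is the scalar product of this vector with a deterministic unit vector depending on $R$. Every sequence $R_k\to\infty$ has a subsequence along which these unit vectors converge, and along it $Y_n$ tends to $Z$ in law. Therefore $d_W(Y_n(R),Z)\to0$.

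Finally, by orthogonality and Lemmas \ref{lem:lower} and \ref{lem:tail}, for large $R$,
\[
 E\big[(Y(R)-Y_n(R))^2\big]=2-2\sqrt{\frac{\var F_n(R)}{\var F(R)}}
 \leq\frac{2\var(F(R)-F_n(R))}{a_p^2V_p(R)/p!}\leq A\sum_{q>n}\frac{a_q^2m_q}{q!},
\]
with $A$ independent of $n$ and $R$. Thus
\[
 \limsup_{R\to\infty}d_W(Y(R),Z)\leq\Big(A\sum_{q>n}\frac{a_q^2m_q}{q!}\Big)^{1/2},
\]
and the right-hand side tends to $0$ as $n\to\infty$ by \eqref{eq:sum}. This proves (ii).\qed

\end{document}
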